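# Reducedness of the Poisson degeneracy schemes of flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degeneracy loci of the standard Poisson structure on a flag variety $G/P$ of a complex simple group are studied as schemes. It is proved that the zero scheme of the Poisson structure is reduced if and only if $G/P$ is minuscule. The Zariski tangent space of the rank $2k$ degeneracy scheme is computed at each point of rank $2k$. It is deduced that all degeneracy schemes of all flag varieties of $G$ are generically reduced if and only if $G$ is simply laced. In the other types, an explicit Schubert variety of codimension three is shown to be a component of multiplicity two or three.

## Introduction

**0.1.** Throughout, $G$ is a connected simple algebraic group over $\mathbb C$ of rank $r$, with opposite Borel subgroups $B^\pm$ and maximal torus $H=B^+\cap B^-$. Lie algebras are denoted by the corresponding Gothic letters. We write $\Delta$, $\Delta^+$, $\Gamma$ for the sets of roots, positive roots and simple roots, and put $N=|\Delta^+|$. The Weyl group is $W$, with length function $\ell$ and longest element $w_\circ$. For $K\subseteq\Gamma$, let $\Delta_K$ be the root system spanned by $K$.

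Fix $J\subsetneq\Gamma$. Let $P\supseteq B^+$ be the corresponding parabolic subgroup, and put $X=G/P$. Let $\lambda$ be the sum of the fundamental weights attached to $\Gamma\setminus J$. We call $X$ *minuscule* if $\lambda$ takes values at most $1$ on all coroots. This is a property of the pair $(G,P)$. It holds in the following cases, and only in these:

- $G$ is simply laced and $P$ has abelian unipotent radical;
- $G$ is of type $C_n$ and $X=\mathbb P^{2n-1}$;
- $G$ is of type $B_n$ and $X$ is the variety of isotropic $n$-planes in $\mathbb C^{2n+1}$.

**0.2.** Choose a nondegenerate invariant form $\langle\cdot,\cdot\rangle$ on $\mathfrak g$ and root vectors with $\langle e_\alpha,e_{-\alpha}\rangle=1$. Put $h_\alpha=[e_\alpha,e_{-\alpha}]$, and let $\epsilon(\alpha)=\pm1$ be the sign of the root $\alpha$. Define a skew operator $R$ on $\mathfrak g$ by
$$Re_\alpha=\epsilon(\alpha)e_\alpha,\qquad R\mathfrak h=0 .$$
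For $x\in X$, let $\mathfrak p_x$ be its stabilizer in $\mathfrak g$. The nilradical $\mathfrak n_x$ of $\mathfrak p_x$ is identified with $T_x^*X$. The standard Poisson structure on $X$ is induced, up to sign, by the $r$-matrix $\sum_{\alpha>0}e_\alpha\wedge e_{-\alpha}$. Explicitly,
$$\pi_x(\xi,\eta)=\langle R\xi,\eta\rangle,\qquad \xi,\eta\in\mathfrak n_x. \tag{0.1}$$
The *degeneracy scheme* $D_{2k}=D_{2k}(X)$ is the zero scheme of $\pi^{k+1}$. Its points are those where $\pi$ has rank at most $2k$.

**0.3.** Degeneracy loci of Poisson Fano manifolds are the subject of Bondal's conjecture [1]; see Polishchuk [13], Gualtieri–Pym [10] and Druel–Pereira–Pym–Touzet [5]. Their scheme structure enters the residue theory of [10], where the question of reducedness is raised for the Feigin–Odesskii brackets.

For flag varieties the underlying sets are well understood. Goodearl and Yakimov [9] identified the $H$-orbits of symplectic leaves with open projected Richardson varieties. Casbi, Masoomi and Yakimov [3] described the reduced zero locus, whose components in $G/B^+$ are products of projective lines. Gashi and Yakimov [8] continued this study.

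On the scheme structure, the only result known to us is that of [3]: $D_0$ is not reduced for full flag varieties of type $A$. This leaves open which flag varieties have a reduced zero scheme, and whether components of degeneracy schemes can carry multiplicities. We answer both questions.

**0.4.** Our main results are collected in the following statement.

**Theorem.** (i) *The zero scheme $D_0(G/P)$ is reduced if and only if $G/P$ is minuscule. In that case $G/P$ is covered by affine spaces on which, in suitable coordinates, the ideal of $D_0$ is generated by squarefree monomials of degree at most two.*

(ii) *If $G$ is simply laced, then $D_{2k}(G/P)$ is generically reduced for all $P$ and $k$. More precisely, if $D_{2k}\neq G/P$, then each irreducible component is the closure of an $H$-orbit of $2k$-dimensional leaves, and $D_{2k}$ is smooth along that orbit.*

(iii) *Suppose that $G$ is not simply laced, and let $m\in\{2,3\}$ be the ratio of the squared root lengths. Then the largest proper degeneracy scheme $D_{N-r-2}(G/B^+)$ has a Schubert variety of codimension three as a component of multiplicity $m$.*

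By (i) and (ii), the zero scheme of every non-minuscule flag variety of simply laced type has an embedded component. Parts (ii) and (iii) rest on a local description valid in all types, which also gives the tangent space formula of Theorem 1.5. We do not determine the embedded components of $D_{2k}$ for $k>0$.

**0.5.** In Sections 1 and 2 we work in a homogeneous space of $G\times G$, in which $X$ is transversal to the orbits of $B^+\times B^-$. This embedding comes from Drinfeld's theory [4] and was used in [9] to describe the leaves. It also controls the scheme structure, and it allows us to replace an arbitrary point of $X$ by a point fixed by a torus of rank $r$.

In Section 3 we find a three-dimensional Poisson retract of an affine chart of every non-minuscule flag variety, and exhibit a nilpotent on its zero scheme. In Section 4 we compute the ideal of $D_0$ in every standard chart of a minuscule flag variety.

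**0.6.** A function $f$ has *degree* $\nu$ if $f(hx)=\nu(h)f(x)$ for all $h\in H$. Since $\pi$ is $H$-invariant, degrees add under the Poisson bracket. We denote by $(\cdot,\cdot)$ the induced inner product on the real span of $\Delta$, scaling the form so that it is positive definite. We fix a generic linear function $\operatorname{ht}$ on this span which is positive on $\Delta^+$.

## 1. Local equations of the degeneracy schemes

**1.1.** Equip $\mathfrak d=\mathfrak g\oplus\mathfrak g$ with the form $\langle y_1,y_1'\rangle-\langle y_2,y_2'\rangle$. Let $Q\subset P\times P$ consist of the pairs with the same image in the Levi quotient of $P$. Its Lie algebra $\mathfrak q$ is Lagrangian in $\mathfrak d$, and so is the subalgebra
$$\mathfrak f=\{((R+1)\xi,(R-1)\xi)\mid \xi\in\mathfrak g\}.$$
The group $\mathbf B=B^+\times B^-$ normalizes $\mathfrak f$. Put
$$Y=(G\times G)/Q,\qquad \iota:X\to Y,\quad \iota(gP)=(g,g)Q,$$
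and let $\mathfrak q_y$ be the stabilizer of $y\in Y$ in $\mathfrak d$. Let $W^J_{\max}$ be the set of $v\in W$ sending all positive roots of $\Delta_J$ to negative roots.

**Theorem** (Goodearl–Yakimov [9, Theorem 1.5 and its proof]). *The $\mathbf B$-orbits on $Y$ are*
$$O_{v,u}=\mathbf B(\dot u,\dot v)Q,\qquad v\in W^J_{\max},\ u\in W.$$
*The set $S_{v,u}=\iota^{-1}(O_{v,u})$ is nonempty exactly when $v\le u$. These nonempty sets are the $H$-orbits of symplectic leaves of $X$. They are smooth and irreducible of dimension $\ell(u)-\ell(v)$. For $P=B^+$, the set $S_{v,u}$ is the intersection of the $B^-$-orbit of $vB^+$ with the $B^+$-orbit of $uB^+$.*

**1.2.** Let $\mathcal C$ be the cokernel of the map of vector bundles on $Y$ with fibers $\mathfrak q_y\to\mathfrak d/\mathfrak f$. The fiber of $\mathcal C$ at $y$ has dimension
$$c(y)=\dim(\mathfrak f\cap\mathfrak q_y).$$
Let $Y_c$ be the subscheme defined by the Fitting ideal $\operatorname{Fitt}_{c-1}\mathcal C$. It is $\mathbf B$-stable and is supported where $c(y)\ge c$.

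**Proposition.** *The map $a:\mathbf B\times X\to Y$, $a(b,x)=b\,\iota(x)$, is smooth. If $\pi_x$ has rank $2k$, then $c:=c(\iota(x))$ equals $\dim X-2k$, and*
$$a^{-1}(Y_c)=\mathbf B\times D_{2k}$$
*as schemes in a neighborhood of $\mathbf B\times\{x\}$.*

*Proof.* The map $a$ is a submersion because $\mathfrak b^+\oplus\mathfrak b^-$ and the diagonal together span $\mathfrak d$.

We have $\mathfrak q_{\iota(x)}=\{(p+\xi,p-\xi)\mid p\in\mathfrak p_x,\ \xi\in\mathfrak n_x\}$. The formula $(p+\xi,p-\xi)\mapsto p-R\xi$, for $p,\xi\in\mathfrak g$, identifies $\mathfrak d/\mathfrak f$ with $\mathfrak g$. Hence $\iota^*\mathcal C$ is the cokernel of $R:\mathfrak n_x\to\mathfrak g/\mathfrak p_x$, which is the map $T^*X\to TX$ given by $\pi$.

Near a point of rank $2k$, choose a frame in which $\pi$ is the direct sum of an invertible block of size $2k$ and a skew block $A$ of size $c$. Both the ideal of $\pi^{k+1}$ and $\operatorname{Fitt}_{c-1}\iota^*\mathcal C$ are generated by the entries of $A$. The result follows, since Fitting ideals commute with pullback and $Y_c$ is $\mathbf B$-stable. ∎

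**1.3.** Fix $v\le u$ as in §1.1, and translate by $(\dot u,\dot v)^{-1}$. Then $\mathbf B$ becomes a group $\mathbf B'$, and $O_{v,u}$ becomes the $\mathbf B'$-orbit $O$ of the base point $o\in Y$. We keep the notation $Y_c$ and $c(y)$ for the translated objects. The subalgebra $\mathfrak f$ becomes the span $\mathfrak f'$ of
$$(e_\alpha,0)\ \ (u\alpha>0),\qquad (0,e_\alpha)\ \ (v\alpha<0),\qquad (h_1,h_2)\ \ (uh_1+vh_2=0).$$

The diagonal copy of $H$ fixes $o$ and preserves $\mathfrak f'$. Taking weight spaces gives
$$\mathfrak k:=\mathfrak f'\cap\mathfrak q=\mathfrak t\oplus\mathfrak u .$$
Here $\mathfrak t=\ker(u+v)\subseteq\mathfrak h$ is embedded diagonally, and $\mathfrak u$ has the basis $\mathcal E$ consisting of
$$
\begin{aligned}
&(e_\alpha,e_\alpha), &&\alpha\in\Delta^+\cap\Delta_J,\quad u\alpha>0,\\
&(e_\alpha,0), &&\alpha\in\Delta^+\setminus\Delta_J,\quad u\alpha>0,\\
&(0,e_\alpha), &&\alpha\in\Delta^+\setminus\Delta_J,\quad v\alpha<0 .
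\end{aligned}\tag{1.1}
$$
The Lie algebra $\mathfrak u$ is nilpotent, and the bracket of two elements of $\mathcal E$ is zero or a multiple of an element of $\mathcal E$. So $[\mathfrak u,\mathfrak u]$ is spanned by a subset of $\mathcal E$. We call the remaining elements of $\mathcal E$ *indecomposable*.

For $E\in\mathcal E$ of weight $\alpha$, put $\xi_E=(e_{-\alpha},0)$ in the first two cases of (1.1), and $\xi_E=(0,-e_{-\alpha})$ in the third. These vectors are dual to $\mathcal E$ and orthogonal to $\mathfrak t$. Since $\mathfrak u=(\mathfrak q+\operatorname{Lie}\mathbf B')^\perp$, they give a basis of the normal space to $O$ at $o$.

**1.4. Lemma.** *Let $c=\dim\mathfrak k$. On an $H$-stable neighborhood of $o$ there is a regular $H$-equivariant family $y\mapsto A_y$ of skew forms on $\mathfrak k$, with $A_o=0$, such that:*

(a) *$Y_c$ is the zero scheme of $A$, and $c(y)=c-\operatorname{rank}A_y$;*

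(b) *the derivative of $A$ at $o$ along $\xi\in\mathfrak d$ is the form $(\zeta,\zeta')\mapsto\langle\xi,[\zeta,\zeta']\rangle$;*

(c) *every element of $\mathfrak k\cap\mathfrak q_y$ lies in the radical of $A_y$.*

*Proof.* Choose an $H$-stable decomposition $\mathfrak f'=\mathfrak k\oplus\mathfrak f''$. The span of
$$(e_\alpha,0)\ \ (u\alpha<0),\qquad (0,e_\alpha)\ \ (v\alpha>0),\qquad (h_1,h_2)\ \ (uh_1=vh_2)$$
is an $H$-stable Lagrangian complement to $\mathfrak f'$. Let $\mathfrak k^\vee$ be its intersection with $(\mathfrak f'')^\perp$. Then $(\mathfrak f'')^\perp=\mathfrak k\oplus\mathfrak f''\oplus\mathfrak k^\vee$.

The map $\mathfrak q_y\to(\mathfrak f'')^*$ given by the form is surjective at $y=o$, with kernel $\mathfrak k$. On an $H$-stable neighborhood of $o$ it therefore remains surjective, and its kernel projects isomorphically to $\mathfrak k$. For $\zeta\in\mathfrak k$, let $\zeta(y)\in\zeta+\mathfrak f''+\mathfrak k^\vee$ be the corresponding element of this kernel. Set
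$$A_y(\zeta,\zeta')=\langle\zeta(y),\zeta'\rangle .$$
The identity $\langle\zeta(y),\zeta'(y)\rangle=0$ says that $A_y$ is skew. Since $\mathfrak d/\mathfrak f'=(\mathfrak f'')^*\oplus\mathfrak k^*$, the matrix $A$ presents $\mathcal C$. This proves (a).

Along $y=\exp(t\xi)o$ we have $\zeta(y)=\zeta+t([\xi,\zeta]+q)+O(t^2)$ for some $q\in\mathfrak q$. Pairing with $\zeta'\in\mathfrak q$ gives (b). In (c), $\zeta(y)=\zeta$. ∎

**1.5. Theorem.** *At a point $x\in S_{v,u}$, the rank of $\pi$ is $2k=\ell(u)-\ell(v)-\dim\mathfrak t$, and*
$$\dim T_xD_{2k}=\ell(u)-\ell(v)+e(v,u),$$
*where $e(v,u)$ is the number of indecomposable elements of $\mathcal E$ whose weight vanishes on $\mathfrak t$.*

The rank formula is known; see Evens–Lu [7] and Lu–Yakimov [11].

*Proof.* By Proposition 1.2, $S_{v,u}$ has codimension $\dim\mathfrak u$ and $\pi_x$ has corank $\dim\mathfrak t+\dim\mathfrak u$. This gives the rank.

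By Lemma 1.4, $T_oY_c=[\mathfrak k,\mathfrak k]^\perp/\mathfrak q$, while $T_oO=\mathfrak u^\perp/\mathfrak q$. The difference of their dimensions is
$$\dim\mathfrak u/([\mathfrak u,\mathfrak u]+[\mathfrak t,\mathfrak u])=e(v,u).$$
This difference is preserved by the smooth map $a$. ∎

## 2. Multiplicities of irreducible components

**2.1. Lemma.** *Assume that $G$ is simply laced. Let $E\in\mathcal E$ be indecomposable of weight $\alpha$, and put $y_t=\exp(t\xi_E)o$. For small $t\ne0$, the point $y_t$ is not in $O$, and*
$$c(y_t)=\begin{cases}c(o)&\text{if }\alpha|_{\mathfrak t}=0,\\ c(o)-2&\text{otherwise.}\end{cases}$$

*Proof.* The first assertion holds because $\xi_E$ is not tangent to $O$.

Expand $A_{y_t}=\sum_{j\ge1}t^jA_j$. By equivariance, $A_j$ can pair two weight vectors nontrivially only if their weights add up to $j\alpha$. All weights of $\mathfrak k$ lie in $\Delta\cup\{0\}$, and all roots have the same length. Hence $A_j=0$ for $j\geq3$, and $A_2$ is supported on the weight space $\mathfrak k_\alpha$.

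That space has dimension one or two. In the second case, its other basis vector lies in the summand of $\mathfrak d$ not containing $\xi_E$. This vector is fixed by $\exp(t\xi_E)$, so it lies in the radical of $A_{y_t}$ by Lemma 1.4(c). In either case skew-symmetry gives $A_2=0$.

Finally, $A_1$ vanishes on $\mathfrak t\times\mathfrak t$, and on $\mathfrak u\times\mathfrak u$ because $E$ is indecomposable. For $h\in\mathfrak t$ and $E'\in\mathcal E$ we have $A_1(h,E')=\alpha(h)\delta_{E,E'}$. Its rank is therefore $0$ or $2$, as stated. ∎

**2.2. Proof of Theorem 0.4(ii).** There is nothing to prove if $D_{2k}=X$. Otherwise, an irreducible component of $D_{2k}$ is the closure of a non-open stratum $S_{v,u}$. Choose an open set $V\subset X$ meeting $S_{v,u}$ such that $D_{2k}\cap V=S_{v,u}\cap V$ as sets. Then $a(\mathbf B\times V)$ is an open neighborhood of $O_{v,u}$, and in it
$$c(y)\ge\dim X-2k\quad\Longleftrightarrow\quad y\in O_{v,u}. \tag{2.1}$$

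As $\mathfrak u$ is nonzero and nilpotent, it has an indecomposable basis vector. If the rank on $S_{v,u}$ were less than $2k$, the curve of Lemma 2.1 would contradict (2.1). So the rank is $2k$.

If an indecomposable vector had weight vanishing on $\mathfrak t$, its curve would again contradict (2.1). Thus $e(v,u)=0$, and Theorem 1.5 shows that $D_{2k}$ is smooth along $S_{v,u}$. ∎

**2.3. Proof of Theorem 0.4(iii).** Take $P=B^+$. In the types under consideration $w_\circ=-1$. For the open stratum $S_{1,w_\circ}$ we have $\mathfrak k=\mathfrak h$, so the generic rank of $\pi$ is $N-r$.

Let $\alpha$ be the long simple root and $\alpha'$ the short simple root joined by the multiple bond. Put
$$\beta=\alpha+\alpha',\qquad \gamma=m\beta-\alpha .$$
The reflection $s_\beta=s_\alpha s_{\alpha'}s_\alpha$ has inversion set $\{\alpha,\beta,\gamma\}$. Take $v=1$ and $u=w_\circ s_\beta$. Then $\mathfrak t=\ker\beta$, and $\mathcal E$ consists of three vectors $E_\alpha,E_\beta,E_\gamma$ of the indicated weights. In particular $c=r+2$.

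Restrict $A$ to the transversal slice
$$(t_\alpha,t_\beta,t_\gamma)\longmapsto\exp(t_\alpha\xi_{E_\alpha}+t_\beta\xi_{E_\beta}+t_\gamma\xi_{E_\gamma})\,o .$$
Grade the coordinates by their subscripts. The entry of $A$ at two weight vectors is then homogeneous, and its grade is the sum of their weights.

The only monomials of grades $\alpha$ and $\gamma$ are $t_\alpha$ and $t_\gamma$. Neither root vanishes on $\mathfrak t$, so Lemma 1.4(b) puts both coordinates in the ideal of $Y_c$. Modulo these coordinates, only entries whose grade is a multiple of $\beta$ can survive. They are $A(h,E_\beta)=\beta(h)t_\beta=0$ and $A(E_\alpha,E_\gamma)$, a multiple of $t_\beta^m$.

The last entry is nonzero. Indeed $u\beta>0$, so for $t\neq0$,
$$\dot u\exp(te_{-\beta})\in B^+us_\beta B^+=B^+w_\circ B^+ .$$
Thus the punctured $t_\beta$-axis lies in the open orbit, where $c(y)=r$.

The ideal on the slice is therefore $(t_\alpha,t_\gamma,t_\beta^m)$. The action map from $\mathbf B'$ times the slice to $Y$ is smooth at the base point, and smooth maps preserve multiplicities of components. By Proposition 1.2, the Schubert variety $\overline{S_{1,u}}$ is a component of $D_{N-r-2}$ of multiplicity $m$. ∎

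## 3. Poisson retracts and nilpotent functions

**3.1.** The $H$-fixed points of $X$ are $x_\mu=wP$, where $\mu=w\lambda\in W\lambda$. Put
$$\Phi_\mu=\{\alpha\in\Delta\mid(\mu,\alpha)<0\},$$
and let $M_\mu$ be the unipotent group with this set of roots. The affine spaces $U_\mu=M_\mu x_\mu\cong M_\mu$ form an open cover of $X$. By (0.1), the ideal of $D_0$ on $U_\mu$ is generated by
$$F_{\gamma\delta}(n)=\langle R\operatorname{Ad}_ne_{-\gamma},\operatorname{Ad}_ne_{-\delta}\rangle,\qquad\gamma,\delta\in\Phi_\mu. \tag{3.1}$$
The function $F_{\gamma\delta}$ has degree $\gamma+\delta$.

The derivative at $n=1$ of $\langle R\operatorname{Ad}_n\xi,\operatorname{Ad}_n\eta\rangle$ along $e_\alpha$ is the skew form
$$\theta_\alpha(\xi,\eta)=-\langle e_\alpha,[R\xi,\eta]+[\xi,R\eta]\rangle .$$
It vanishes on $\mathfrak h\times\mathfrak h$. For roots $\gamma,\delta$ and $h\in\mathfrak h$,
$$
\begin{aligned}
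\theta_\alpha(e_{-\gamma},e_{-\delta})&=(\epsilon(\gamma)+\epsilon(\delta))\langle e_\alpha,[e_{-\gamma},e_{-\delta}]\rangle,\\
\theta_\alpha(e_{-\gamma},h)&=\epsilon(\gamma)\gamma(h)\langle e_\alpha,e_{-\gamma}\rangle .
\end{aligned}\tag{3.2}
$$

**3.2.** For $K\subseteq\Gamma$, let $\Psi_{\mu,K}$ be the set of negative roots in $\Phi_\mu\cap\Delta_K$. Let $C_{\mu,K}\subset U_\mu$ be the orbit of $x_\mu$ under the unipotent group with these roots. The first step in the next proof uses a coisotropy property of a familiar kind; compare Zambon [15] and Lu–Yu [12].

**Proposition.** *The subvariety $C_{\mu,K}$ is Poisson, and there is a Poisson retraction $U_\mu\to C_{\mu,K}$. Consequently $\mathcal O(D_0\cap C_{\mu,K})$ embeds in $\mathcal O(D_0\cap U_\mu)$.*

*Proof.* Write $M_\mu=M^+M^-$ according to the signs of the roots. Then $U_\mu\cong M^+\times C$, where $C=M^-x_\mu=B^-x_\mu$ is a Poisson subvariety [9, §1.6]. Restriction identifies $\mathcal O(U_\mu)^{M^+}$ with $\mathcal O(C)$.

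Let $\alpha$ be a root of $M^+$. If $\alpha$ is a sum of two roots of the same sign, both are positive and at least one is in $\Phi_\mu$. So (3.2) shows that $\theta_\alpha$ vanishes on $(\mathfrak m^+)^\perp$. For $M^+$-invariant functions $f,g$, the derivative of $\{f,g\}$ along $e_\alpha$ is therefore $\pm\theta_\alpha(df,dg)=0$. Thus $\mathcal O(U_\mu)^{M^+}$ is a Poisson subalgebra, and $U_\mu\to C$ is a Poisson retraction.

Now grade $\mathcal O(C)$ by minus the sum of the coefficients of the simple roots outside $K$ in the degree. This grading is nonnegative and compatible with the bracket. Its zero part is both a Poisson subalgebra and a Poisson quotient, and it is $\mathcal O(C_{\mu,K})$. This gives the second retraction $C\to C_{\mu,K}$.

Finally, dividing a Poisson algebra by the ideal generated by all brackets is a functor, so it preserves retracts. For a Poisson submanifold, this quotient is the coordinate ring of its intersection with $D_0$. ∎

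**3.3. Lemma.** *If $X$ is not minuscule, there are $\mu\in W\lambda$ and a pair $K$ of adjacent simple roots such that $\Psi_{\mu,K}=\{\alpha,\beta,\gamma\}$, where*

(a) *$-\alpha$ is simple, $(\alpha,\beta)>0$, and $\alpha+\gamma=m\beta$ with $m\in\{1,2,3\}$;*

(b) *if $m=1$, then $(\alpha,\gamma)\ne0$.*

*Proof.* Take a positive coroot of minimal height on which $\lambda$ is at least $2$. It is not simple, so it is a sum of two positive coroots. By minimality, $\lambda$ equals $1$ on both. The roots in the plane they span form an irreducible system which is $W$-conjugate to some $\Delta_K$ [2, Ch. VI, §1.7]. Hence there is $\nu\in W\lambda$ with the following property:

$(*)$ two coroots of $\Delta_K$ on which $\nu$ is positive add up to a coroot.

Acting by the Weyl group of $\Delta_K$, we may assume that $\nu$ is dominant for $K$.

In type $A_2$, property $(*)$ forces $\nu$ to be regular for $\Delta_K$. Take $\mu=\nu$. Then $m=1$ and $(\alpha,\gamma)<0$.

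In type $B_2$, let $\alpha_1$ be the long and $\alpha_2$ the short simple root. Property $(*)$ forces $(\nu,\alpha_1)>0$. For $\mu=s_{\alpha_2}\nu$ we get
$$\Psi_{\mu,K}=-\{\alpha_1,\ \alpha_1+\alpha_2,\ \alpha_1+2\alpha_2\},$$
and $m=2$.

In type $G_2$ we have $K=\Gamma$. Choose $\mu$ with $\dim B^-x_\mu=3$. Then $-\Psi_{\mu,K}$ consists of three consecutive positive roots, starting with a simple one. If that root is long, $m=3$. If it is short, $m=1$ and the angle between $\alpha$ and $\gamma$ is $60^\circ$. ∎

**3.4. Theorem.** *If $X$ is not minuscule, then $D_0(X)$ is not reduced.*

The equations in the proof are a rank two instance of the formulas of Elek and Lu [6]. We derive them directly.

*Proof.* Take $\mu,K$ as in Lemma 3.3, and parametrize $C_{\mu,K}$ by
$$n=\exp(y_\alpha e_\alpha)\exp(y_\beta e_\beta)\exp(y_\gamma e_\gamma).$$
Let $I\subset\mathbb C[y_\alpha,y_\beta,y_\gamma]$ be the ideal of $D_0\cap C_{\mu,K}$.

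Since $-\alpha$ is simple, (3.2) gives
$$\theta_\alpha(\xi,\eta)=\langle h_\alpha,\xi\rangle\langle e_\alpha,\eta\rangle-\langle e_\alpha,\xi\rangle\langle h_\alpha,\eta\rangle .$$
This form is invariant under $\exp(\mathbb Ce_\alpha)$. So the functions (3.1) are at most linear in $y_\alpha$. For $\delta\in\{\beta,\gamma\}$, the coefficient of $y_\alpha y_\delta$ in $F_{\alpha\delta}$ is $\theta_\alpha(e_{-\alpha},h_\delta)=-(\alpha,\delta)$. Comparing degrees, we obtain
$$F_{\alpha\beta}=-(\alpha,\beta)y_\alpha y_\beta,\qquad F_{\alpha\gamma}=-(\alpha,\gamma)y_\alpha y_\gamma+\kappa\,y_\beta^m. \tag{3.3}$$

Evaluation on the $y_\beta$-axis gives
$$\kappa=\frac1{m!}\langle(\operatorname{ad}e_\beta)^me_{-\alpha},e_{-\gamma}\rangle\sum_{j=0}^m(-1)^{m-j}\binom mj\epsilon_j,\qquad\epsilon_j=\epsilon(j\beta-\alpha).$$
The inner product is nonzero because the $\beta$-string from $-\alpha$ to $\gamma$ is unbroken. Also $\epsilon_0=1$ and $\epsilon_m=-1$. For $m=1,2,3$ the sum is respectively
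$$-2,\qquad -2\epsilon_1,\qquad -2+3(\epsilon_1-\epsilon_2).$$
Hence $\kappa\ne0$, and (3.3) gives $y_\beta^{m+1}\in I$.

On the other hand, $I$ is generated by the three brackets of the coordinates, of degrees $\alpha+\beta$, $\beta+\gamma$ and $m\beta$. If $m\ge2$, it has no nonzero element of degree $\beta$. If $m=1$, its part of degree $\beta$ is spanned by $F_{\alpha\gamma}$, which is not proportional to $y_\beta$ since $(\alpha,\gamma)\neq0$.

Thus $y_\beta$ is a nonzero nilpotent modulo $I$. Proposition 3.2 completes the proof. ∎

## 4. Minuscule flag varieties

We now show that, for minuscule $X$, the ideal $I$ of $D_0$ on each $U_\mu$ is generated by squarefree monomials of degree at most two. With Theorem 3.4, this proves Theorem 0.4(i). Formulas for the bracket on the open $B^-$-orbit, when the unipotent radical is abelian, were given in [9, §5]. Here all the charts are needed.

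**4.1. The simply laced case.** Normalize the roots to have squared length $2$. Every $\alpha\in\Phi_\mu$ has $(\mu,\alpha)=-1$, so $M_\mu$ is abelian. Write $n=\exp y$ with $y=\sum y_\alpha e_\alpha$. By its degree, $F_{\gamma\delta}$ is a quadratic form in $y$. Expanding (3.1) to second order gives
$$F_{\gamma\delta}=\langle R[y,e_{-\gamma}],[y,e_{-\delta}]\rangle+\tfrac12(\epsilon(\gamma)-\epsilon(\delta))\langle[y,e_{-\gamma}],[y,e_{-\delta}]\rangle. \tag{4.1}$$

Distinct roots $\gamma,\delta\in\Phi_\mu$ have inner product $0$ or $1$. We examine the generators of a fixed degree $\sigma=\gamma+\delta$.

Suppose that $(\gamma,\delta)=1$. If $\sigma=\gamma'+\delta'$ with $\gamma',\delta'\in\Phi_\mu$, then $(\gamma',\sigma)=3$, which forces $\gamma'\in\{\gamma,\delta\}$. So $F_{\gamma\delta}$ is a scalar multiple of $y_\gamma y_\delta$.

Suppose that $(\gamma,\delta)=0$. List all decompositions $\sigma=\gamma_i+\delta_i$ in $\Phi_\mu$, for $1\le i\le q$. Each pair is orthogonal, and roots from different pairs have inner product $1$. Label them so that
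$$\operatorname{ht}\gamma_i=b-t_i,\qquad\operatorname{ht}\delta_i=b+t_i,\qquad 0<t_1<\dots<t_q .$$
Put $Z_i=y_{\gamma_i}y_{\delta_i}$ and $F_i=F_{\gamma_i\delta_i}$.

The coefficient of $Z_i$ in $F_i$ is zero, because $(\gamma_i,\delta_i)=0$ and $\gamma_i-\delta_i$ is not a root. For $j\ne i$, the number
$$N_{ij}=\langle[e_{\gamma_j},e_{-\gamma_i}],[e_{\delta_j},e_{-\delta_i}]\rangle$$
is nonzero, being the pairing of two opposite root vectors. It is unchanged when $e_{\gamma_j}$ and $e_{\delta_j}$ are interchanged, since they commute. By (4.1), the coefficient of $Z_j$ in $F_i$ is
$$N_{ij}\bigl(\operatorname{sgn}(t_i-t_j)+1+\epsilon(\gamma_i)-\epsilon(\delta_i)\bigr).$$

Let $p$ be the number of indices with $t_i<|b|$. We obtain
$$F_i=2\sum_{j<i}N_{ij}Z_j\quad(i\le p),\qquad F_i=-2\sum_{j>i}N_{ij}Z_j\quad(i>p).$$
By triangularity, the $F_i$ span the same space as the monomials $Z_j$ with $j\notin\{p,p+1\}$. Hence $I$ is generated by squarefree quadratic monomials.

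**4.2. The $C_n$ case.** Let $z_{\pm1},\dots,z_{\pm n}$ be symplectic weight coordinates. Order the indices by weight:
$$1\succ\dots\succ n\succ-n\succ\dots\succ-1.$$
Put $Z_i=z_iz_{-i}$ and $S_i=Z_1+\dots+Z_i$, with $S_0=0$.

Up to a scalar, the Casimir tensor acts by
$$z_i\otimes z_j\longmapsto z_j\otimes z_i-\omega(z_i,z_j)\sum_{l>0}(z_l\otimes z_{-l}-z_{-l}\otimes z_l),$$
where $\omega(z_i,z_{-i})=1$ for $i>0$. The $r$-matrix is obtained by multiplying each term by the sign of the change of weight in the first factor. So, up to a scalar, $\pi$ is induced by
$$\{z_i,z_j\}=z_iz_j\quad(i\succ j,\ j\ne-i),\qquad\{z_i,z_{-i}\}=2S_i\quad(i>0).$$
This is the semiclassical form of the quantum symplectic space of [14].

On the chart $z_k=1$, the ideal $I$ is generated by the cyclic sums
$$z_k\{z_i,z_j\}+z_i\{z_j,z_k\}+z_j\{z_k,z_i\}.$$
Put $p=|k|$. Up to nonzero scalars, these sums are
$$
\begin{aligned}
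&z_iz_j&&(|i|,|j|,p\text{ distinct}),\\
&S_i&&(i\le p-2\text{ or }i>p),\\
&z_lS_p&&(|l|<p),\\
&z_lS_{p-1}&&(|l|>p).
\end{aligned}
$$

If $p<n$, replace the coordinate $z_{-k}$ by $w=S_{p+1}$. The last two families lie in the ideal generated by the first family and $w$. So $I$ is generated by the first family, by $w$, and by the $Z_j$ with $|j-p|\ge2$.

If $p=n$, replace $z_{-k}$ by $w=S_n$. Then $I$ is generated by the first family, the $Z_j$ with $j\le n-2$, and the $z_lw$ with $|l|<n$. In both cases the generators are squarefree monomials.

**4.3. The $B_n$ case.** Choose a weight basis $\psi_0,\psi_i,\psi_i^*$ $(1\le i\le n)$ of $V=\mathbb C^{2n+1}$ whose nonzero inner products are $(\psi_0,\psi_0)=(\psi_i,\psi_i^*)=1$. Label it so that $x_\mu$ is the span of the $\psi_i^*$, and so that the heights $t_i$ of the weights of the $\psi_i$ satisfy $0<|t_1|<\dots<|t_n|$. Put $\sigma_i=\operatorname{sgn}t_i$.

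A point $\Lambda\in U_\mu$ has a unique basis
$$w_i=\psi_i^*+x_i\psi_0+\sum_{j\geq 1}Y_{ij}\psi_j,\qquad Y_{ij}+Y_{ji}=-x_ix_j .$$
As coordinates we take the $x_i$ and $z_{ij}=Y_{ij}$ for $i<j$. We also write $z_{ji}=z_{ij}$. The space $\Lambda^\perp$ is spanned by $\Lambda$ and $w_0=\psi_0-\sum x_j\psi_j$. Under $\mathfrak g=\bigwedge^2V$, the nilradical $\mathfrak n_\Lambda$ has basis $w_a\wedge w_b$, $0\le a<b\le n$.

Introduce symbols $[s]$ for $s\in\mathbb R$, with the symmetric pairing $\mathsf B([s],[s'])=\operatorname{sgn}(s+s')$. Let $w_a[\psi]$ be the coefficient of a basis vector $\psi$ in $w_a$, and set
$$\kappa_{ab}=\sum_\psi w_a[\psi]\,(\psi,w_b)\,[\operatorname{ht}\psi].$$
Since $R(\psi\wedge\psi')=\operatorname{sgn}(\operatorname{ht}\psi+\operatorname{ht}\psi')\,\psi\wedge\psi'$, the ideal $I$ is generated by
$$F(ab;cd)=\mathsf B(\kappa_{ac},\kappa_{bd})-\mathsf B(\kappa_{ad},\kappa_{bc}).$$

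Put $d_s=[s]-[0]$. For $i,k\ge1$,
$$\kappa_{ik}=Y_{ki}d_{-t_i}+Y_{ik}d_{t_k},\quad\kappa_{i0}=-x_id_{-t_i},\quad\kappa_{0k}=-x_kd_{t_k},\quad\kappa_{00}=[0].$$
All the computations below use only these formulas and the rules
$$\mathsf B(d_s,[0])=\operatorname{sgn}s,\qquad\mathsf B(d_s,d_{-s})=0,\qquad\mathsf B(d_s,d_{s'})=-\operatorname{sgn}s\quad(|s|<|s'|).$$

*(a) Generators involving the index $0$.* For $i<k$,
$$F(i0;k0)=(\sigma_i+\sigma_k)z_{ik},\quad F(i0;ik)=-\sigma_ix_iz_{ik},\quad F(k0;ki)=\sigma_ix_kz_{ik}.$$
For $i<j<k$,
$$
\begin{aligned}
F(i0;jk)&=(\sigma_i+\sigma_j)(x_kz_{ij}-x_jz_{ik}),\\
F(j0;ik)&=-(\sigma_i+\sigma_j)x_kz_{ij},\\
F(k0;ij)&=(\sigma_j-\sigma_i)x_jz_{ik}.
\end{aligned}
$$
Together these generate the ideal
$$I_1=(z_{ik}:\ i<k,\ \sigma_i=\sigma_k)+(x_jz_{ik}:\ i<k,\ i\le j\le k).$$

*(b) Generators $F(ij;il)$ with $i,j,l\geq1$ distinct and $j<l$.* Put $M=x_i^2x_jx_l$ and $Z=z_{ij}z_{il}$. Modulo $I_1$, the two terms of $F(ij;il)$ are as follows.

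| | $\mathsf B(\kappa_{ii},\kappa_{jl})$ | $\mathsf B(\kappa_{il},\kappa_{ji})$ |
|---|---|---|
| $i<j$ | $0$ | $\sigma_jZ$ |
| $j<i<l$ | $\sigma_jM$ | $\sigma_jM-\sigma_iZ$ |
| $l<i$ | $\sigma_jM$ | $\sigma_jM+\sigma_lZ$ |

In every case $F(ij;il)\equiv\pm z_{ij}z_{il}$.

*(c) Generators with four distinct indices $1\le i<j<k<l$.* In $F(ab;cd)$, put $\eta_p=-\sigma_p$ for $p\in\{a,b\}$ and $\eta_p=\sigma_p$ for $p\in\{c,d\}$. Let $M=x_ix_jx_kx_l$. Each of the two terms of $F(ab;cd)$ splits the indices into two pairs. Modulo $I_1$, its value is
$$
\begin{aligned}
&-\eta_iM+(\eta_j-\eta_i)x_kx_lz_{ij}&&\text{for }\{i,j\},\{k,l\},\\
&-\eta_iM+(\eta_j-\eta_k)z_{ik}z_{jl}&&\text{for }\{i,k\},\{j,l\},\\
&-\eta_iM+(\eta_j-\eta_k)z_{il}z_{jk}&&\text{for }\{i,l\},\{j,k\}.
\end{aligned}
$$
Since $(\sigma_p+\sigma_q)z_{pq}\in I_1$, it follows that
$$
\begin{aligned}
F(ij;kl)&\equiv-(\sigma_j+\sigma_k)z_{ik}z_{jl},\\
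F(ik;jl)&\equiv0,\\
F(il;jk)&\equiv(\sigma_k-\sigma_j)z_{ik}z_{jl}.
\end{aligned}
$$
Exactly one of the two displayed coefficients is nonzero.

We conclude that $I$ is generated by $I_1$ and the products $z_{ij}z_{kl}$ for which the arcs $\{i,j\}\neq\{k,l\}$ share an endpoint or cross. These are squarefree monomials of degree at most two. This completes the proof of Theorem 0.4. ∎
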